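\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,indentfirst}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\nr}{\mathrm{nr}}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Elliptic surfaces and class groups in degree $p^2-1$:\\ removing the unit term}
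\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gillibert and Levin obtain, from an elliptic curve over $k(t)$, extensions of degree $p^2-1$ of a number field $k$ whose class groups have large $p$-rank. Their bound loses a unit rank of at least $\frac12(p^2-3)[k:\Q]$, and requires a hypothesis on bad reduction. We replace this loss by $[k:\Q]$, and the hypothesis by an explicit term which vanishes whenever the hypothesis holds and $p$ is odd. For a non-isotrivial curve and a set of primes $p$ of positive density, there is no loss at all. By other constructions, we also improve the best published lower bound in degree $p^2-1$ for every odd prime $p$.
\end{abstract}

\section{Introduction}

For an extension of number fields $L/k$ and a prime $p$, write
$$
r_p(L/k)=\dim_{\F_p}\Cl(L)[p]-\dim_{\F_p}\Cl(k)[p],
$$
where $\Cl$ denotes the ideal class group. The problem behind this paper is the following well-known expectation.

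\begin{conjecture}\label{conj}
Fix $k$, $p$ and $d>1$. Then $r_p(L/k)$ takes arbitrarily large values on extensions $L/k$ of degree $d$.
\end{conjecture}

Genus theory settles this when $p\mid d$. We are concerned with $d=p^2-1$, the case studied by Gillibert and Levin \cite{GL19}. They start from an elliptic curve $E$ over $k(t)$ and take for $L$ the field of a $p$-torsion point of a fiber $E_t$. Descent turns sections of $E$ into $\mu_p$-torsors over $\OO_L$. Such torsors may come from units, so the unit rank of $L$ has to be subtracted. Over $\Q$, a curve of rank $18$ therefore gives nothing once $p\geq7$.

We use a different field of the same degree: the field of definition of a nonzero \emph{linear form} $E_t[p]\to\Z/p\Z$. Over this field, descent produces $\Z/p\Z$-torsors, and units play no role. What remains is to control ramification. For a single elliptic curve and its full division field, this has been studied in \cite{Sch,SY,Hir,PS,Dai}, and our local analysis is in the spirit of those papers. The choice of fibers by Hilbert's irreducibility theorem with local conditions follows \cite{GL12,BG,GL19}.

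We do not prove Conjecture~\ref{conj} in degree $p^2-1$ for any $p$, and we obtain no new numerical record for $p=2$.

\subsection{The main result}

Let $E$ be an elliptic curve over $k(t)$, with N\'eron model $\E\to\PP^1_k$. For a closed point $v$ of $\PP^1_k$, let $k(v)$ be its residue field and $\Phi_v$ the component group of $\E_v$. Put
$$
\tau_p(E)=\sum_v\dim_{\F_p}\Phi_v(k(v))\otimes\F_p.
$$
This is the contribution of the singular fibers in \cite[Theorem~1.2]{GL19}. For odd $p$, it counts the points $v$ whose Tamagawa number is divisible by $p$.

If $A$ is an elliptic curve over a nonarchimedean local field $K$, let $A^0(K)$ be the group of points reducing to the identity component of the N\'eron model. If $K$ is archimedean, let $A^0(K)$ be the identity component of $A(K)$. For a place $w$ of $k$, put
$$
u_w=\min_t\ \dim_{\F_p}\bigl(E_t(k_w)/E_t^0(k_w)\bigr)\otimes\F_p,
\qquad u_p(E)=\sum_w u_w,
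$$
where $t$ runs over the points of $\PP^1(k_w)$ with smooth fiber. Looking at a single fiber defined over $k$, we see that $u_p(E)$ is finite, and that it is zero for all but finitely many $p$.

We say that $E[p]$ is \emph{geometrically transitive} if the absolute Galois group of $\overline{k}(t)$ is transitive on $E[p]\setminus\{0\}$. This is the form in which the irreducibility of $E[p]$ is used in \cite[Theorem~2.1]{GL19}. If $E$ is not isotrivial, it holds for all but finitely many $p$ by a theorem of Igusa \cite{Igu}. We write $L_t$ for the field of definition of a nonzero homomorphism $E_t[p]\to\Z/p\Z$.

\begin{theorem}\label{thm:main}
Let $k$ be a number field, $E$ an elliptic curve over $k(t)$, and $p$ a prime such that $E[p]$ is geometrically transitive. Then there are infinitely many extensions $L=L_t$ of $k$, of degree $p^2-1$ and with $t\in k$, such that
\begin{equation}\label{eq:main}
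r_p(L/k)\ \geq\ \rk E(k(t))-\tau_p(E)-u_p(E)-[k:\Q].
\end{equation}
The bound improves in the following two cases.
\begin{enumerate}
\item[1)] If $\E$ has an additive fiber above a point of $\PP^1(k)$, then \eqref{eq:main} can be replaced by
$$
r_p(L/k)\geq\rk E(k(t))-\tau_p(E).
$$
\item[2)] If $E$ is not isotrivial, there is a finite extension $k_E/k$ such that, for all but finitely many primes $p$ which split completely in $k_E$, \eqref{eq:main} can be replaced by
$$
r_p(L/k)\geq\rk E(k(t)).
$$
\end{enumerate}
In each case the fields can be taken linearly disjoint from any given finite extension of $k$.
\end{theorem}

\begin{remark}
Theorem~1.2 of \cite{GL19} assumes that at each prime of $k$ some fiber has good reduction. Its lower bound is
$$
\rk E(k(t))-\tau_p(E)-(\rk\OO_L^\times-\rk\OO_k^\times).
$$
That assumption gives $u_w=0$ at all finite places, hence $u_p(E)=0$ if $p$ is odd. For odd $p$, we thus replace a loss of at least $\frac12(p^2-3)[k:\Q]$ by $[k:\Q]$. For $p=2$ the two constructions give the same fields, and the unit term is $[k:\Q]$ plus the number of real places which split completely in $L$. In that case \eqref{eq:main} recovers the earlier bound and extends it to curves not satisfying the assumption. Statement~1) extends \cite[Proposition~2.4]{GL19} from $p=2$ to all primes.
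\end{remark}

\subsection{Example: a surface of Elkies}

Elkies has constructed a non-isotrivial elliptic curve over $\Q(t)$ of rank at least $18$ \cite[Theorem~3]{Elk}. Applying Theorem~\ref{thm:main} over $\Q$, and then Lemma~\ref{lem:base} below, we get the following.

\begin{corollary}
Let $E$ be this curve, and let $k$ be any number field. For all but finitely many primes $p$, infinitely many of the extensions $L_t/k$ have degree $p^2-1$ and satisfy $r_p(L_t/k)\geq17$. For a set of primes of positive density, $17$ can be replaced by $18$.
\end{corollary}

\subsection{Other fields of degree $p^2-1$}

If $L$ is not required to come from an elliptic curve, larger ranks are available. Nakano \cite{Nak} showed that, for every $m$, infinitely many number fields of degree $d$ have a class group containing $(\Z/m\Z)^{\lfloor d/2\rfloor+1}$. For even $d>(m-1)^2$, Levin \cite{Lev} obtained the exponent $\lceil d/2+d/(m-1)-m\rceil$. When $m=p$ is odd and $d=p^2-1$, both bounds equal $(p^2+1)/2$.

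For $p=3$, more follows from \cite{LYW}, where infinitely many imaginary quadratic fields $\Q(\sqrt{D})$ of $3$-rank at least $5$ are found. By Scholz's reflection theorem, the resulting octic fields $\Q(\sqrt{-3},\sqrt{D_1},\sqrt{D_2})$ have $3$-rank at least $18$. These are the best bounds we know of in the literature.

\begin{theorem}\label{thm:record}
Let $k$ be a number field and $p$ an odd prime. There are infinitely many extensions $L/k$ of degree $p^2-1$ with $r_p(L/k)\geq R(p)$, where $R(p)$ is given by the table
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccc}
p&3&5&7&\geq11\\\hline
R(p)&20&24&36&\frac{p^2+1}{2}+p+1\\
\text{earlier bound}&18&13&25&\frac{p^2+1}{2}
\end{array}
$$
\end{theorem}

The last column refines Levin's construction. The term $-m$ in his bound comes from rounding, so for large $p$ our gain over his method, as opposed to his statement, is only an additive constant. The cases $p=5,7$ come from the next result, which combines a polynomial of Nakano's type with the finite subgroups of $\mathrm{PGL}_2(\Q)$ used by J.~and P.~Gillibert \cite{GG}.

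\begin{theorem}\label{thm:twelve}
Let $m\geq3$ be odd, and let $d\geq24$ be a multiple of $12$. Infinitely many number fields of degree $d$ have a class group containing $(\Z/m\Z)^{d/2+12}$.
\end{theorem}

\section{Proofs}

We use Hilbert's irreducibility theorem in the following form \cite[Chapter~3]{SerT}. Given a geometrically integral cover of $\PP^1_k$ and a finite extension $K/k$, the fiber above $t\in k$ is irreducible over $K$ for all $t$ outside a thin set. For every finite set $T$ of places, the complement of a thin set is dense in $\prod_{w\in T}\PP^1(k_w)$.

All our fields will be constructed linearly disjoint from an arbitrary given finite extension $K$ of the ground field. In particular, there will always be infinitely many of them.

\subsection{From rational points to unramified characters}

For a finite place $w$, let $k_w^\nr$ be the maximal unramified extension of $k_w$. For an infinite place, let $k_w^\nr=k_w$.

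\begin{proposition}\label{prop:char}
Let $A$ be an elliptic curve over $k$, and put $V=A[p]$. Assume that the absolute Galois group of $k$ is transitive on $X=\Hom(V,\F_p)\setminus\{0\}$, and let $L$ be the field of definition of some $\lambda\in X$. Let
$$
U=\ker\Bigl(A(k)/pA(k)\longrightarrow\prod_w A(k_w^\nr)/pA(k_w^\nr)\Bigr).
$$
Then $[L:k]=p^2-1$ and $r_p(L/k)\geq\dim U$.
\end{proposition}

\begin{proof}
The degree of $L$ is $\#X=p^2-1$, and $V$ is irreducible. Let $\Gamma=\Gal(k(V)/k)$. We first check that $H^1(\Gamma,V)=0$. This is clear if $p\nmid\#\Gamma$. Otherwise $\Gamma$ contains $\mathrm{SL}(V)$ \cite[Proposition~15]{Ser72}. It then has a normal subgroup of order prime to $p$ with no nonzero fixed vector, namely $\{\pm1\}$ if $p$ is odd, and the subgroup of order $3$ if $p=2$. The vanishing follows by inflation-restriction.

Let $M$ be the Galois module of functions $X\to\F_p$. Since $p\nmid\#X$, we have $M=\F_p\oplus M_0$, where $M_0$ consists of the functions with sum zero. Evaluation embeds $V$ in $M$, and the image lies in $M_0$ because $V$ has no trivial quotient. A class in the kernel of $H^1(k,V)\to H^1(k,M_0)$ restricts to zero over $k(V)$, where both modules are trivial. It therefore comes from $H^1(\Gamma,V)=0$. By Shapiro's lemma, we obtain an injection
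$$
H^1(k,\F_p)\oplus H^1(k,V)\hookrightarrow H^1(k,M)=H^1(L,\F_p),
\qquad(\chi,\xi)\longmapsto\chi|_L+\lambda\circ\xi|_L.
$$

The Kummer map embeds $U$ in $H^1(k,V)$, and the resulting classes vanish over every $k_w^\nr$. Their images are thus characters of the absolute Galois group of $L$ which are unramified at all places, including the infinite ones. The same holds for the images of everywhere unramified characters $\chi$. Class field theory now gives an injection
$$
\Hom(\Cl(k),\F_p)\oplus U\hookrightarrow\Hom(\Cl(L),\F_p).\qedhere
$$
\end{proof}

\begin{lemma}\label{lem:local}
Let $A$ be an elliptic curve over $k_w$. The image of $A^0(k_w)$ in $A(k_w^\nr)/pA(k_w^\nr)$ is zero if $w\nmid p$, and has dimension at most $[k_w:\Q_p]$ if $w\mid p$.
\end{lemma}

\begin{proof}
If $w$ is infinite, $A^0(k_w)$ is divisible. Let $w$ be finite, with valuation ring $\OO_w$. Put $\mathfrak g=\Gal(k_w^\nr/k_w)$ and $N=A^0(k_w^\nr)$, so that $N^{\mathfrak g}=A^0(k_w)$. Lang's theorem gives $H^1(\mathfrak g,N)=0$; see the proof of \cite[Proposition~I.3.8]{Mil}. The sequence $0\to N[p]\to N\to pN\to0$ therefore yields
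$$
(pN)^{\mathfrak g}/pA^0(k_w)\simeq H^1(\mathfrak g,N[p]).
$$
Since $\mathfrak g\simeq\widehat\Z$, this group has order $\#A^0(k_w)[p]$. On the other hand, $A^0(k_w)$ has a subgroup of finite index isomorphic to $\OO_w$, so
$$
\#\bigl(A^0(k_w)/pA^0(k_w)\bigr)=\#(\OO_w/p\OO_w)\cdot\#A^0(k_w)[p].
$$
Hence $(pN)^{\mathfrak g}$ has index $\#(\OO_w/p\OO_w)$ in $A^0(k_w)$. This subgroup maps to zero, and the lemma follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $\E^0$ be the identity component of $\E$, and let $\Lambda=\E^0(\PP^1_k)$. This is a subgroup of the finitely generated group $E(k(t))$, and the quotient embeds in $\bigoplus_v\Phi_v(k(v))$. The image $\overline\Lambda$ of $\Lambda$ in $E(k(t))/pE(k(t))$ thus satisfies
\begin{equation}\label{eq:lambda}
\dim\overline\Lambda\geq\rk E(k(t))-\tau_p(E).
\end{equation}

\begin{lemma}\label{lem:spread}
There is a finite set $T_0$ of places of $k$, containing the infinite ones and independent of $p$, with the following property. If $w\notin T_0$ and $t\in\PP^1(k_w)$ has smooth fiber, then $P(t)\in E_t^0(k_w)$ for all $P\in\Lambda$.
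\end{lemma}

\begin{proof}
The group scheme $\E^0$ is the smooth locus of the minimal Weierstrass model of $E$ over $\PP^1_k$. For a suitable $T_0$, this model extends to a Weierstrass family over $\PP^1_{\OO_{k,T_0}}$, and generators of $\Lambda$ extend to sections of its smooth locus. Pull this smooth locus back along $t\in\PP^1(k_w)=\PP^1(\OO_w)$. We get a smooth $\OO_w$-group scheme with connected fibers and generic fiber $E_t$, to which $P(t)$ extends. By the N\'eron mapping property, it maps to the identity component of the N\'eron model of $E_t$.
\end{proof}

Let $T$ be the union of $T_0$ and the places above $p$, and let $K/k$ be a given finite extension. Over $\overline{k}(t)$, the Weil pairing identifies $E[p]$ with its dual. So the cover of $\PP^1_k$ parametrizing nonzero linear forms on $E[p]$ is geometrically integral. For $t\in k$ outside a thin set, the fiber $E_t$ is smooth and:
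\begin{enumerate}
\item[(a)] $L_t$ has degree $p^2-1$ over $k$ and is linearly disjoint from $K$;
\item[(b)] specialization is injective from $\overline\Lambda$ to $E_t(k)/pE_t(k)$.
\end{enumerate}
For (b), take a representative $P$ of each nonzero element of $\overline\Lambda$. The finite $k(t)$-scheme $[p]^{-1}(P)$ has no rational point, so the same is true of its specializations outside a thin set.

We may also require $t$ to lie in a prescribed nonempty open set $\Omega_w\subset\PP^1(k_w)$ for each $w\in T$. Let $\delta_w(t)$ be the dimension of the image of $\Lambda$ in $E_t(k_w^\nr)/pE_t(k_w^\nr)$. By Lemmas~\ref{lem:local} and~\ref{lem:spread}, it is zero for $w\notin T$. Proposition~\ref{prop:char} and \eqref{eq:lambda} give
\begin{equation}\label{eq:delta}
r_p(L_t/k)\geq\rk E(k(t))-\tau_p(E)-\sum_{w\in T}\delta_w(t).
\end{equation}
It remains to choose the sets $\Omega_w$.

\medskip\noindent\emph{The general case.}
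The isomorphism class of $E_t(k_w)/E_t^0(k_w)$ is locally constant in $t$. At a finite place this follows from Tate's algorithm, which uses the Weierstrass coefficients only to finite precision. At a real place, the group depends only on the sign of the discriminant. So the minimum $u_w$ is attained on a nonempty open set $\Omega_w$. For $t\in\Omega_w$, Lemma~\ref{lem:local} gives $\delta_w(t)\leq u_w$ if $w\nmid p$, and $\delta_w(t)\leq u_w+[k_w:\Q_p]$ if $w\mid p$. Summing over $w$ proves \eqref{eq:main}.

\medskip\noindent\emph{Statement 1).}
Let $v\in\PP^1(k)$ have additive fiber, and let $P\in\Lambda$. Multiplication by $p$ is \'etale on $\E^0$, and is bijective on $\E_v^0(k)\simeq k$. Thus $[p]^{-1}(P)\subset\E^0$ is \'etale over $\PP^1_k$ and has a $k$-point above $v$. By the implicit function theorem, $P(t)\in pE_t(k_w)$ for all $t\neq v$ close enough to $v$ in $\PP^1(k_w)$. Applying this to generators of $\Lambda$, we find for each $w\in T$ an open set $\Omega_w$ on which $\delta_w=0$.

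\medskip\noindent\emph{Statement 2).}
Let $v$ be a pole of the $j$-invariant, and let $c_4,c_6$ be the usual invariants of a Weierstrass equation. Choose a coordinate $s$ on $\PP^1_{k(v)}$ vanishing at a rational point above $v$, and write
$$
-c_4/c_6=as^e(1+O(s)),\qquad 1/j=bs^n(1+O(s)),
$$
with $a,b\in k(v)^\times$, $e\in\Z$ and $n\geq1$. Put $k_E=k(v)(\sqrt a)$, and let $p$ split completely in $k_E$. After discarding finitely many primes, we may assume that $p\nmid2n$, that no place of $T_0$ lies above $p$, and that $\tau_p(E)=u_p(E)=0$. At the places of $T_0$, choose $\Omega_w$ as in the general case, so that $\delta_w=0$.

Let $w\mid p$. Then $k_w=\Q_p$, and the embedding of $k$ in $\Q_p$ extends to $k_E$. Since $p\nmid2n$, there are arbitrarily small squares $s\in\Q_p^\times$ such that $bs^n\in(1+p)\Q_p^{\times p}$. The sufficiently small ones define an open set $\Omega_w$. On it, $j$ is not integral and $-c_4/c_6$ is a square. So $E_t$ is a Tate curve over $\Q_p$ \cite[Theorem~V.5.3]{Sil}. Its parameter $q$ satisfies $qj\to1$ as $s\to0$, whence $q\in(1+p)\Q_p^{\times p}$. Now
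$$
\Z_p^\times=\mu_{p-1}\times(1+p)^{\Z_p}\subset q^{\Z}\,\Q_p^{\times p}.
$$
Since $E_t^0(\Q_p)$ is the image of $\Z_p^\times$ in $E_t(\Q_p)=\Q_p^\times/q^\Z$, it is contained in $pE_t(\Q_p)$. Lemma~\ref{lem:spread} gives $\delta_w(t)=0$, and \eqref{eq:delta} completes the proof.\qed

\subsection{Changing the ground field}

\begin{lemma}\label{lem:base}
Let $L_0$ be a number field of degree prime to $p$, linearly disjoint from the Galois closure of $k$ over $\Q$. Then $r_p(L_0k/k)\geq\dim\Cl(L_0)[p]$.
\end{lemma}

\begin{proof}
Put $L=L_0k$. Suppose that the norm map $\Cl(L)/p\to\Cl(L_0)/p$ is not surjective. Then $L$ contains an unramified cyclic extension of $L_0$ of degree $p$. By linear disjointness, it has the form $L_0k_1$ with $k_1/\Q$ cyclic of degree $p$. Some prime $\ell$ is totally ramified in $k_1$, and some place of $L_0$ above $\ell$ has ramification index prime to $p$. This place ramifies in $L_0k_1$, a contradiction.

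So the norm map is surjective. It kills the image of $\Cl(k)/p$, because $\Cl(\Q)=0$. Finally, $\Cl(k)/p\to\Cl(L)/p$ is injective, because $p\nmid[L:k]$.
\end{proof}

It therefore suffices to prove Theorem~\ref{thm:record} over $\Q$, with fields linearly disjoint from a given number field.

\subsection{Specializing Kummer covers}

This subsection is a variant of the method of \cite{GL12,BG}. Let $m\geq3$ be odd. Let $\pi:C\to B$ be a finite morphism of smooth projective geometrically integral curves over $\Q$, and let $b_0\in B(\Q)$.

\begin{definition}
A function $h\in\Q(C)^\times$ is \emph{admissible} if its divisor is divisible by $m$ and the following holds at each closed point $Q$ above $b_0$. In the completion of $\Q(C)$ at $Q$, the function $h$ is the product of an $m$-th power and a constant $\varepsilon_Q\in\Q(Q)^\times$ which generates the $m$-th power of a fractional ideal.
\end{definition}

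\begin{lemma}\label{lem:adm}
Let $h$ be admissible, and let $S$ be a sufficiently large finite set of primes. Let $b\in B(\Q)$ be close enough to $b_0$ at all $\ell\in S$, and let $P\in\pi^{-1}(b)$ be neither a zero nor a pole of $h$. Then $h(P)$ generates the $m$-th power of a fractional ideal of $\Q(P)$. If all $\varepsilon_Q$ equal $1$, then $h(P)$ is also a local $m$-th power at the places above $S$.
\end{lemma}

\begin{proof}
For $S$ large, $C$ has a smooth projective model over $\Z[1/S]$ on which the divisor of $h$ is still divisible by $m$. The valuations of $h(P)$ away from $S$ are then multiples of $m$.

By Hensel's lemma, the henselization of $\OO_{C,Q}$ contains $\Q(Q)$, and $h/\varepsilon_Q$ is an $m$-th power in its fraction field. Hence there is an \'etale map $B'\to B$, with a rational point above $b_0$, such that $C\times_BB'$ is a disjoint union of $\Q(Q)$-curves on which $h/\varepsilon_Q$ is the $m$-th power of a rational function. For $\ell\in S$, a point $b$ which is $\ell$-adically close to $b_0$ lifts to $B'(\Q_\ell)$. Every completion of $\Q(P)$ above $\ell$ then contains some $\Q(Q)$, and $h(P)/\varepsilon_Q$ is an $m$-th power in it. Both assertions follow.
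\end{proof}

\begin{proposition}\label{prop:kummer}
Suppose that $B=\PP^1$, that $\pi$ has degree $d$, and that no real point of $C$ lies above $b_0$. Let $h_1,\dots,h_s$ be admissible functions which generate a subgroup $(\Z/m\Z)^s$ of $\Qb(C)^\times/\Qb(C)^{\times m}$, with $s\geq d/2$. Then, for every number field $K$, there is a field of degree $d$, linearly disjoint from $K$, whose class group contains $(\Z/m\Z)^{s-d/2+1}$.
\end{proposition}

\begin{proof}
We may assume that $\mu_m\subset K$. Adjoining $m$-th roots of the $h_i$ gives a geometrically integral cover of $\PP^1$ of degree $dm^s$. Choose $b\in\Q$ close to $b_0$ at the primes of $S$ and at infinity, avoiding the branch points and the images of the zeros and poles of the $h_i$, such that the fiber of this cover is irreducible over $K$.

Then $P=\pi^{-1}(b)$ is a closed point. Its residue field $L$ is totally complex of degree $d$ and linearly disjoint from $K$. The $h_i(P)$ generate a subgroup $W\simeq(\Z/m\Z)^s$ of $L^\times/L^{\times m}$. By Lemma~\ref{lem:adm}, taking $m$-th roots of principal ideals defines a homomorphism $W\to\Cl(L)[m]$. Its kernel lies in $\OO_L^\times/\OO_L^{\times m}$. As $L$ has no nontrivial $m$-th root of unity, the kernel is generated by at most $d/2-1$ elements. The result follows from the theory of elementary divisors.
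\end{proof}

\subsection{Proof of Theorem~\ref{thm:record} for $p\geq11$}

The construction works for all $p\geq5$. As in \cite{Mes,Lev}, it truncates the $p$-th root of a split polynomial. We add a symmetry and a second Kummer cover, which provide extra classes.

Put $\gamma=(p+1)/2$. Choose $c_1,\dots,c_{p\gamma}\in\Q^{\times p}$ such that the numbers $t_i=c_i+c_i^{-1}$ are distinct and different from $\pm2$. Let $f(t)=\prod_i(t-t_i)$, and expand at infinity:
$$
f(t)^{1/p}=g(t)+\kappa t^{-1}+O(t^{-2}),
$$
with $g\in\Q[t]$ monic of degree $\gamma$. As a polynomial in the $t_i$, the coefficient $\kappa$ contains the nonzero term $\pm\binom{1/p}{\gamma+1}t_1^{\gamma+1}$. We may therefore choose the $c_i$ so that $\kappa\neq0$.

Set $t=x+x^{-1}$, and let $Y$ be the smooth projective curve $y^p=f(x+x^{-1})$. Above each of $x=0$ and $x=\infty$ it has $p$ geometric points, indexed by the value $\zeta\in\mu_p$ of $y/t^\gamma$. The function
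$$
\varphi=p\,(y-g(t))
$$
has a simple zero at the two points with $\zeta=1$. It has a pole of order $\gamma$ at the points with $\zeta\neq1$, and no other pole. Its degree is thus $2(p-1)\gamma=p^2-1$. Let $C$ be the cover $v^p=\varphi$ of $Y$. It is geometrically integral, and $\pi=v:C\to\PP^1$ has degree $p^2-1$. Take $m=p$ and $b_0=\infty$. The points above $b_0$ have residue field $\Q(\mu_p)$, so none is real.

Let $\Sigma=\{c_i^{\pm1}\}$. Consider the $p(p+1)$ functions $x$ and $x-c$, for $c\in\Sigma\setminus\{c_1\}$.

These functions are admissible. Their divisors are divisible by $p$, because $Y\to\PP^1_x$ is totally ramified above $\Sigma$, and $C\to Y$ is totally ramified at all points above $x=0,\infty$. At a point above $b_0$, we have
$$
v^p=p(\zeta-1)x^{\pm\gamma}
$$
up to a factor with value $1$, and such a factor is a $p$-th power in the completion. Since $p\nmid\gamma$, the function $x$ is a power of $p(\zeta-1)$ times a $p$-th power. The constant $p(\zeta-1)$ generates the ideal $(\zeta-1)^p$, so $x$ is admissible. Up to a factor with value $1$, the function $x-c$ equals $x$ above $x=\infty$, and equals the $p$-th power $-c$ above $x=0$. It is therefore admissible too.

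These functions are also independent. Suppose that a monomial $h$ in them is a $p$-th power in $\Qb(C)$. By Kummer theory, some $h\varphi^i$ is a $p$-th power in $\Qb(Y)$. At the points above $x=\infty$, the order of $h$ is constant, while that of $\varphi$ takes the values $1$ and $-\gamma$. So $p\mid i(\gamma+1)$. Since $2(\gamma+1)=p+3$, we get $p\mid i$. Then some $h\,f(x+x^{-1})^{i'}$ is a $p$-th power in $\Qb(x)$, and its order at $c_1$ shows that $p\mid i'$. Hence all exponents in $h$ are multiples of $p$.

Proposition~\ref{prop:kummer} now gives $p$-rank at least
$$
p(p+1)-\frac{p^2-1}{2}+1=\frac{p^2+1}{2}+p+1.\qquad\qed
$$

\subsection{Proof of Theorem~\ref{thm:twelve}}\label{sec:twelve}

Let $\theta=\sqrt{-3}$ and $F=\Q(\theta)$. On $Y=\PP^1_\Q$, with coordinate $x$, put $z=(x+\theta)/(x-\theta)$. This identifies $Y(\Q)$ with the group of elements of norm $1$ in $F$. The maps $z\mapsto\zeta z^{\pm1}$, for $\zeta\in\mu_6$, form a group of $12$ automorphisms of $Y$ defined over $\Q$. The quotient map is $t=z^6+z^{-6}\in\Q(x)$, and it is branched only above $\pm2$ and $\infty$.

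Let $Q_0$ be the closed point $x=\pm\theta$, which is the only point above $t=\infty$. For $\alpha=\alpha_1+\alpha_2\theta\in F\setminus\Q$, put $l_\alpha=\alpha_1-\alpha_2x$. This function vanishes at $z=\alpha/\overline\alpha$, and takes the value $\alpha$ at $x=-\theta$.

Let $\mathcal T$ be the group of quotients $\alpha/\overline\alpha$, where $\alpha\in F^\times$ generates the $m$-th power of a fractional ideal. It is infinite. Taking for $\alpha$ a unit or $\theta^m$ shows that it contains $\mu_6$. It is therefore stable under our $12$ automorphisms.

Write $d=12n$. Choose distinct $a_1,\dots,a_n,b\in t(\mathcal T)\setminus\{\pm2\}$, and put $A(t)=\prod_i(t-a_i)$. Avoiding finitely many $b$, we may assume that $A(b)$ is not a critical value of $A\circ t:Y\to\PP^1$. The function
$$
\varphi=1-A(b)/A(t)
$$
then has $d$ simple zeros and $d$ simple poles on $Y$. Let $C$ be the curve $v^m=\varphi$, and take $\pi=v$ and $b_0=1$. Then $\pi$ has degree $d$. The only closed point above $b_0$ lies over $Q_0$ and has residue field $F$.

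Let $\Sigma\subset\mathcal T$ be the set of the $d+12$ points above $a_1,\dots,a_n,b$. Write each of them as $\alpha/\overline\alpha$, with $\alpha$ as in the definition of $\mathcal T$, and single out one such element $\alpha_0$. The cover $C\to Y$ is totally ramified above $\Sigma$, and $l_\alpha/l_{\alpha_0}$ takes the value $\alpha/\alpha_0$ at $Q_0$. So the $d+11$ functions $l_\alpha/l_{\alpha_0}$, for $\alpha\neq\alpha_0$, are admissible.

Their divisors show that they are independent modulo $m$-th powers in $\Qb(Y)$. The kernel of $\Qb(Y)^\times/\Qb(Y)^{\times m}\to\Qb(C)^\times/\Qb(C)^{\times m}$ is generated by $\varphi$, which has a simple zero outside $\Sigma$ because $d>12$. Hence they remain independent in $\Qb(C)$. Proposition~\ref{prop:kummer} gives the exponent $(d+11)-d/2+1=d/2+12$.\qed

\medskip
Together with Lemma~\ref{lem:base}, the cases $(m,d)=(5,24)$ and $(7,48)$ prove Theorem~\ref{thm:record} for $p=5$ and $p=7$.

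\subsection{Proof of Theorem~\ref{thm:record} for $p=3$}

We use three split fibers of a dihedral cover, and then a reflection argument in the manner of Scholz to avoid most of the units.

\medskip\noindent\emph{The curves.}
Keep the notation $Y,z,Q_0,l_\alpha$ of \S\ref{sec:twelve}, now with $\theta=i$. Let $G$ be the dihedral group of the $8$ maps $z\mapsto\zeta z^{\pm1}$, $\zeta\in\mu_4$, with quotient map $t=z^4+z^{-4}$. The group $\mathcal T=\{\alpha/\overline\alpha:\alpha\in\Q(i)^{\times3}\}$ contains $\mu_4$, and is therefore $G$-stable.

Choose distinct $t_1,t_2,t_3\in t(\mathcal T)\setminus\{\pm2\}$ such that $D=(t_1-t_2)(t_2-t_3)(t_3-t_1)$ is neither a cube nor twice a cube. This is possible by Hilbert's theorem: with $t_1,t_2$ fixed and $t_3=z^{12}+z^{-12}$, the function $D$ has simple zeros on $Y$. Adjoining to $\Q(t)$ cube roots of $(t-t_1)/(t-t_3)$ and $(t-t_2)/(t-t_3)$ gives the function field of the plane cubic
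$$
B:\quad(t_2-t_3)X_1^3+(t_3-t_1)X_2^3+(t_1-t_2)X_3^3=0.
$$
The point $b_0=(1:1:1)$ lies above $t=\infty$. It is not a flex, so its tangent meets $B$ in a second rational point. The Jacobian of $B$ is $y^2=x^3-432D^2$, which has no nonzero rational torsion point by the choice of $D$. Hence $B(\Q)$ is infinite. Take $b_0$ as origin. Since the groups of local points are compact, infinitely many rational points are as close as we wish to $b_0$ at any given finite set of places.

Let $C$ be the normalization of $B\times_{\PP^1}Y$. It is geometrically integral, since the two covers have coprime degrees, and it is Galois over $B$ with group $G$. As $B\to\PP^1$ is unramified above $\pm2$ and $\infty$, the inertia groups of $C\to B$ generate $G$. There is one closed point above $b_0$, and it lies over $Q_0$.

\medskip\noindent\emph{The functions.}
Let $\Sigma$ be the set of the $24$ points of $Y$ above $t_1,t_2,t_3$. Consider the classes in $\Q(Y)^\times/\Q(Y)^{\times3}$ whose divisor modulo $3$ is supported on $\Sigma$ and which are cubes in the completion at $Q_0$. They are admissible on $C$, with $\varepsilon_Q=1$. The divisor map identifies this $G$-module with the degree zero part of $\F_3[\Sigma]=\F_3[G]^3$. Indeed, the functions $l_\alpha/l_{\alpha_0}$ show that it is surjective, and it is injective because a rational number which is a cube in $\Q(i)$ is a cube in $\Q$.

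Let $W\simeq(\F_3[G]/\F_3)^3$ be the sum of the nontrivial isotypic components of this module. It injects into $\Qb(C)^\times/\Qb(C)^{\times3}$, because $\Qb(C)/\Qb(Y)$ is generated by cube roots of $G$-invariant functions. The central involution $\sigma$ of $G$ splits $W$ into eigenspaces $W^+$ and $W^-$, of dimensions $9$ and $12$.

\medskip\noindent\emph{Specialization.}
Let $K$ be a number field containing $\mu_3$. Adjoining cube roots of the elements of $W$ to $K(C)$ gives a geometrically integral Galois cover $X\to B_K$. Its group $\mathcal G$ is an extension of $G$ by $N=\Hom(W,\mu_3)$. Since $N$ has no $G$-coinvariants, $N\subset[\mathcal G,\mathcal G]$.

We claim that $X/H\to B_K$ is ramified for every proper subgroup $H$ of $\mathcal G$. An \'etale cover of an elliptic curve is geometrically abelian, so otherwise $H$ would contain $N$. Then $X/H$ would be a nontrivial \'etale subcover of $C_K\to B_K$, which is impossible. Thus every such $X/H$ has genus at least $2$, and has finitely many $K$-points by Faltings' theorem \cite{Fal}. It follows that all but finitely many $b\in B(\Q)$ have decomposition group $\mathcal G$ over $K$.

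Choose such a point $b$, close to $b_0$ at infinity and at a large finite set of primes containing $3$. The fiber of $C$ above $b$ defines a Galois extension $L/\Q$ with group $G$, linearly disjoint from $K$. Specialization embeds $W$ in $L^\times/L^{\times3}$, and even in $L(\mu_3)^\times/L(\mu_3)^{\times3}$. By Lemma~\ref{lem:adm}, its elements generate cubes of ideals and are local cubes above $3$.

\medskip\noindent\emph{The class group.}
Let $M$ be the biquadratic field fixed by $\sigma$. At $b$ we have $|t|>2$, so $z^4$ is real. Complex conjugation sends the point with coordinate $z$ to the point with coordinate $1/\overline z\in\mu_4z^{-1}$. It therefore acts on $L$ as a reflection of $G$. Hence $M$ is totally complex, has unit rank $1$, and does not contain $\mu_3$. The space $W^+$ lies in $(L^\times/L^{\times3})^\sigma=M^\times/M^{\times3}$, and its elements generate cubes of ideals of $M$. As in Proposition~\ref{prop:kummer}, we obtain
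$$
\dim\Cl(M)/3\geq9-1=8.
$$

Write $\Gal(L(\mu_3)/M)=\langle\sigma,\rho\rangle$, where $\sigma$ fixes $\mu_3$ and $\rho$ fixes $L$. The cube roots of the elements of $W^-$ generate an unramified extension of $L(\mu_3)$. Its group $\Hom(W^-,\mu_3)$ has dimension $12$, and both $\sigma$ and $\rho$ act on it by $-1$.

Let $L'$ be the field fixed by $\sigma\rho$. It has degree $8$, and is linearly disjoint from $K$ because $L'K=LK$. The group $\Cl(L')/3$ is the $\sigma\rho$-invariant part of $\Cl(L(\mu_3))/3$. This is the direct sum of the part where $\sigma=\rho=1$, which is $\Cl(M)/3$, and the part where $\sigma=\rho=-1$. Therefore
$$
\dim\Cl(L')[3]\geq8+12=20.
$$
Lemma~\ref{lem:base} completes the proof of Theorem~\ref{thm:record}.\qed

\end{document}
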